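\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\DeclareMathOperator{\Hom}{Hom}

\title{Differential Smoothness of Generalized Weyl Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Differential calculi of all orders on the generalized Weyl algebras $\A(p;q)$ and $\B(p;q)$ are studied. For $q^2\neq1$ it is proven that some three skew derivations of $\A(p;q)$ induce a first-order calculus if and only if $p(0)\neq0$, and that the calculus can then be chosen to have an integrable extension of classical dimensions. The algebra $\A(p;q)$ is shown to be differentially smooth for every $q$ and every $p$ with $p(0)\neq0$. The polynomials for which Brzezi\'nski's original calculus extends to one with a volume three-form are determined; if $q$ is not a root of unity, they have degree at most one. The algebra $\B(p;q)$ is shown to be differentially smooth if $q$ is a root of unity or if $p(z)$ is coprime with $p(q^2z)p(q^4z)$. The first factor cannot be omitted, and the second cannot be omitted if the calculus is to be graded.
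\end{abstract}

\section{Introduction}
The generalized Weyl algebras \cite{Bav} $\A(p;q)$ and $\B(p;q)$ depend on a scalar $q$ and a polynomial $p$. When $p(0)\neq0$, the first is a noncommutative circle bundle over the second \cite{BrzC}, and a linear $p$ gives the quantum Hopf fibration. In \cite[Theorem~4.2]{Brz} Brzezi\'nski proved that three particular skew derivations induce a first-order calculus on $\A(p;q)$, provided $q^2\neq1$ and the algebra is \emph{regular}, i.e., $p(z)$ is coprime with $p(q^2z)$. He also computed the restriction of this calculus to $\B(p;q)$. In \cite[Section~6]{Brz} he asked whether these calculi have integrable extensions of classical dimensions, whether the algebras are differentially smooth in the sense of \cite{BS}, and whether a further condition on $p$ is needed.

Differential smoothness is known for ${\rm SU}_q(2)$, the standard Podle\'s sphere and the quantum plane \cite{BEL}, and for quantum lens spaces \cite{BS}. These correspond to special choices of $p$. Almulhem and Brzezi\'nski \cite{AB} extended the first-order theory to other base rings, again under coprimality hypotheses. Smoothness criteria for the neighbouring classes of skew polynomial, ambiskew polynomial and generalized down-up algebras are given in \cite{BL,RR1,RR2}. We know of no earlier answer to the above questions for general $p$.

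We first show that the calculi of \cite{Brz} rarely have the desired extensions. By Theorem~\ref{thm.old}, the calculus on $\A(p;q)$ has one exactly when $p(z)=b(z)+za(z)$ with $a,b$ invariant under $z\mapsto q^2z$. Unless $q$ is a root of unity this means $\deg p\leq1$, so other calculi are needed.

Our main result, Theorem~\ref{thm.A}, replaces regularity in \cite[Theorem~4.2]{Brz} by the necessary and sufficient condition $p(0)\neq0$, at the cost of changing the skew derivations. It also extends the calculus to an integrable one with free modules of forms of ranks $1,3,3,1$. Together with a separate construction at roots of unity, this proves that $\A(p;q)$ is differentially smooth whenever $p(0)\neq0$ (Corollary~\ref{cor.A}).

For $\B(p;q)$, with $q$ not a root of unity, the ratios of the roots of $p$ matter. Theorem~\ref{thm.B} establishes differential smoothness when $p(0)\neq0$ and no ratio equals $q^2$ or $q^4$. Repeated roots are allowed, so some of these algebras are not homologically smooth, a possibility raised in \cite{Brz}. Theorem~\ref{thm.no} shows that a ratio $q^2$ can destroy differential smoothness. Theorem~\ref{thm.graded} shows that our condition is necessary for graded calculi, unless the roots have a symmetry modulo powers of $q^2$. We do not decide whether an ungraded calculus can accommodate the ratio $q^4$.

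Throughout, $\K$ is a field of characteristic 0, $q\in\K^\times$, $0\neq p\in\K[z]$, and $Q:=q^2$.

\section{Preliminaries}
\begin{Definition}
The algebra $\A=\A(p;q)$ has generators $x_\pm,z_\pm$ and relations
\begin{gather*}
z_+z_-=z_-z_+=:z,\qquad x_+z_\pm=q^{-1}z_\pm x_+,\qquad x_-z_\pm=qz_\pm x_-,\\
x_+x_-=p(z),\qquad x_-x_+=p(Qz).
\end{gather*}
It is graded by $|x_\pm|=|z_\pm|=\pm1$. Its degree-zero part $\B=\B(p;q)$ has generators $x=x_-z_+$, $y=z_-x_+$, $z$ and relations
\[
xz=Qzx,\qquad yz=Q^{-1}zy,\qquad xy=Qzp(Qz),\qquad yx=zp(z).
\]
\end{Definition}

Both algebras are Noetherian domains \cite{Bav}, of Gelfand--Kirillov dimensions three and two. We grade $\B$ by \emph{weight}, giving $x,y,z$ the weights $1,-1,0$. Its component of weight $w$ is $\K[z]v_w$, where $v_w=x^w$ and $v_{-w}=y^w$ for $w\geq0$.

\begin{Definition}[{\cite[Theorem~2.2 and Definition~2.4]{BS}}]
A \emph{calculus} on an algebra $\CC$ is a differential graded algebra $\Omega$ with $\Omega^0=\CC$, generated by $\CC$ and $d(\CC)$. It is \emph{connected} if $\ker d|_\CC=\K$. A calculus of top degree $n$ is \emph{integrable} if $\Omega^n$ has a \emph{volume form} $\omega$, i.e., a free generator on both sides, and the maps to the right duals
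\[
\ell\colon\ \Omega^k\to\Hom_\CC(\Omega^{n-k},\CC),\qquad \ell(\xi)(\xi')=\pi(\xi\xi'),\qquad 0<k<n,
\]
are bijective. Here $\pi(\omega a)=a$. An affine algebra of Gelfand--Kirillov dimension $n$ is \emph{differentially smooth} if it has a connected integrable calculus of top degree $n$.
\end{Definition}

We write products of forms by juxtaposition and define the automorphism $\nu$ by $a\omega=\omega\nu(a)$, so that $\ell(a\xi)=\nu(a)\ell(\xi)$. The map $\ell$ is bijective if there are a finite left basis $\xi_i$ of $\Omega^k$ and a right basis $\xi'_j$ of $\Omega^{n-k}$ whose \emph{Gram matrix} $(\pi(\xi_i\xi'_j))$ is invertible.

A \emph{skew derivation} $(\partial,\sigma)$ consists of an automorphism $\sigma$ and a linear map with $\partial(ab)=\partial(a)\sigma(b)+a\partial(b)$. A finite family of them defines a bimodule and a derivation,
\begin{equation}\label{induced}
\Omega^1=\bigoplus_i\CC\omega_i,\qquad \omega_ia=\sigma_i(a)\omega_i,\qquad da=\sum_i\partial_i(a)\omega_i .
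\end{equation}
The family \emph{induces a first-order calculus} if the density condition $\Omega^1=\CC d(\CC)$ holds.

We will localize at the powers of $z$, at the polynomials $s(z)$ with $s(0)\neq0$, and at all non-zero polynomials in $z$. These localizations are marked by subscripts $z$, $\OO$ and $\F$, where
\[
\OO=\K[z]_{(z)},\qquad \F=\B_\F=\bigoplus_{w\in\Z}\K(z)x^w .
\]
Suppose that each element of a $\K[z]$-bimodule is killed by a product of operators $v\mapsto vz-\gamma_izv$, $\gamma_i\in\K^\times$. On such an element, left multiplication by $\prod_is(\gamma_iz)$ factors through right multiplication by $s(z)$, and symmetrically. Hence the left and right localizations of the bimodule coincide, and a calculus with this property localizes to a differential graded algebra. All bimodules localized below have this property. If $p(0)\neq0$, inspection of homogeneous elements gives, for $\CC=\B_z$ or $\B_\OO$,
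\begin{equation}\label{sat}
b\in\F,\quad x^kb\in\CC,\quad y^kb\in\CC\quad\Longrightarrow\quad b\in\CC .
\end{equation}

The following property of inner calculi is standard; cf.\ \cite{DMH}.

\begin{Lemma}\label{lem.inner}
Let $\Omega$ be a differential graded algebra and let $\theta\in\Omega^1$ satisfy $da=\theta a-a\theta$ for all $a\in\Omega^0$. Then $D(\xi)=d\xi-\theta\xi-\xi\theta$ defines a bimodule map $\Omega^1\to\Omega^2$, and $D(\theta)+\theta^2$ commutes with $\Omega^0$.
\end{Lemma}
\begin{proof}
The first claim follows from the Leibniz rule. Since $d^2a=0$, it gives $[D(\theta),a]=D(da)=-\theta\,da-da\,\theta=-[\theta^2,a]$.
\end{proof}

\section{Higher forms of Brzezi\'nski's calculi}
In this section $Q\neq1$ and $\A$ is regular. The calculus of \cite[Theorem~4.2]{Brz} has the form \eqref{induced}, with $\sigma_\pm(a)=q^{|a|}a$, $\sigma_0(a)=Q^{|a|}a$, $\partial_0=\sigma_0-{\rm id}$, and
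\begin{gather*}
\partial_\pm(x_\mp)=\partial_\pm(z_\mp)=0,\qquad \partial_\pm(z_\pm)=(Q^{\pm1}-1)x_\mp,\\
\partial_\pm(x_\pm)=q(Q^{\pm1}-1)\frac{p(Qz)-p(z)}{(Q-1)z}\,z_\mp .
\end{gather*}
We have fixed the three free constants of \cite{Brz} by rescaling the $\omega_i$. A check on generators shows that $da=[\vartheta,a]$ in $\Omega^1_z$, where
\[
\vartheta=\vartheta_++\vartheta_-+\omega_0,\qquad \vartheta_\pm=z_\pm^{-1}x_\mp\omega_\pm .
\]
Put $P(z)=p(z)/z$. In the localization of any extension of $\Omega^1$ we have
\begin{equation}\label{kappa}
\kappa:=\vartheta_+\vartheta_-+\vartheta_-\vartheta_+=P(Qz)\xi+P(z)\xi',\qquad \xi=q^3\omega_+\omega_-,\quad \xi'=q^{-1}\omega_-\omega_+ .
\end{equation}

\begin{Theorem}\label{thm.old}
The following statements about this first-order calculus are equivalent:
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] it extends to a calculus in which $\Omega^3$ is not a torsion left module;
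\item[\rm(b)] $p(z)=b(z)+za(z)$ for polynomials with $a(Qz)=a(z)$ and $b(Qz)=b(z)$;
\item[\rm(c)] it extends to an integrable calculus with free modules of forms of ranks $1,3,3,1$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Clearly (c) implies (a).

(a)$\Rightarrow$(b). If $Q=-1$, every $p$ satisfies (b), so let $Q^2\neq1$. Say that $v\in\Omega_z$ has type $(i,j)$ if $vz_+=Q^iz_+v$ and $vz_-=Q^{-j}z_-v$. The forms $\vartheta_+,\vartheta_-,\omega_0$ have types $(1,0),(0,1),(1,1)$, and the nine types with $0\leq i,j\leq2$ give distinct pairs of eigenvalues. By Lemma~\ref{lem.inner}, $D$ preserves types and $D(\vartheta)+\vartheta^2$ has type $(0,0)$. Therefore
\[
\vartheta_\pm^2=\omega_0^2=0,\qquad \omega_0\vartheta_\pm+\vartheta_\pm\omega_0=0,\qquad \kappa=-D(\omega_0).
\]
The left torsion elements form an ideal of $\Omega_z$, and we work modulo this ideal. Then $\omega_i^2=0$ and $\omega_0\omega_\pm=-Q^{\pm2}\omega_\pm\omega_0$. If $\xi=\xi'=0$, all three-forms vanish, contrary to (a).

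For Laurent polynomials $f,g$,
\[
(f(z)\xi+g(z)\xi')x_-=Q^{-1}x_-\big(f(Q^{-1}z)\xi+g(Q^{-1}z)\xi'\big).
\]
Since $\kappa=-D(\omega_0)$, we also have $\kappa x_-=Q^{-1}x_-\kappa$. Put $h(z)=P(z)-P(Q^{-1}z)$, which has a simple pole at 0. Two applications of the displayed rule give
\begin{equation}\label{two}
h(Qz)\xi+h(z)\xi'=0,\qquad h(z)\xi+h(Q^{-1}z)\xi'=0 .
\end{equation}
The determinant must vanish, so the rational function $h(Qz)/h(z)$ is invariant under $z\mapsto Qz$. It is then constant. This is clear if $Q$ has infinite order, and if $Q$ has order $N$, its $N$-th power telescopes to 1. The constant is the value at 0, namely $Q^{-1}$. Thus $zh(z)=\sum_jp_j(1-Q^{1-j})z^j$ is invariant, where $p=\sum_jp_jz^j$. Hence $p_j=0$ unless $Q^j\in\{1,Q\}$, which is (b).

(b)$\Rightarrow$(c). Define $\Omega$ by the relations
\[
\omega_i^2=0,\qquad \omega_0\omega_\pm=-Q^{\pm2}\omega_\pm\omega_0,\qquad \omega_-\omega_+=-Q\omega_+\omega_- .
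\]
As the $\sigma_i$ commute, the ordered products of distinct $\omega_i$ form a basis on both sides, and the Gram matrices are invertible. By \eqref{kappa}, $\vartheta^2=\kappa=q(Q-1)a(z)\omega_+\omega_-$, with $a(z)$ central. Thus $\kappa$ commutes with $\omega_0$, is killed by $\omega_\pm$ on both sides, and satisfies $\kappa c=\sigma_0(c)\kappa$ for $c\in\A_z$. So there is an odd derivation $D$ of $\Omega_z$ with $D(\A_z)=0$, $D(\omega_\pm)=0$ and $D(\omega_0)=-\kappa$, and $D^2=0$. Using the graded commutator, set $d=[\vartheta,-]+D$. Then $d^2=[\vartheta^2+D(\vartheta),-]=0$. Finally $d\omega_0=-\kappa$ and $d\omega_\pm=(1-Q^{\pm2})\omega_\pm\omega_0$, so $d$ preserves $\Omega$.
\end{proof}

\begin{Corollary}
Let $q$ not be a root of unity. The restriction $\bar\Omega^1$ of this first-order calculus to $\B$ extends to a calculus with a non-torsion module of two-forms if and only if $\deg p\leq1$.
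\end{Corollary}
\begin{proof}
By \cite[Theorem~5.1]{Brz}, $\bar\Omega^1=\A_{-2}\omega_+\oplus\A_2\omega_-$. So $\bar\Omega^1_z$ has the central basis $\varepsilon_\pm=z_\pm^{-1}z_\mp\omega_\pm$, and $d=[\vartheta_++\vartheta_-,-]$ on $\B_z$. In any extension \eqref{kappa} holds with $\xi=q\varepsilon_+\varepsilon_-$ and $\xi'=q\varepsilon_-\varepsilon_+$. Separating eigenvalues of conjugation by $z$ in Lemma~\ref{lem.inner} shows that $\vartheta_\pm^2=0$ and that $\kappa$ is central. Commuting with $x$ gives \eqref{two} modulo torsion, so all two-forms are torsion unless $\deg p\leq1$. For the converse, restrict the calculus of Theorem~\ref{thm.old}(c).
\end{proof}

\section{Differential and integral calculi on $\A(p;q)$}
The calculus in the next theorem is determined by automorphisms, in the sense of Dimakis and M\"uller-Hoissen \cite{DMH}.

\begin{Theorem}\label{thm.A}
If $q^2\neq1$, the following statements are equivalent:
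\begin{enumerate}\itemsep=0pt
\item[\rm(a)] $p(0)\neq0$;
\item[\rm(b)] some three skew derivations of $\A(p;q)$ induce a first-order calculus;
\item[\rm(c)] some three skew derivations of $\A(p;q)$ induce a first-order calculus which extends to an integrable calculus with free modules of forms of ranks $1,3,3,1$.
\end{enumerate}
If $q$ is not a root of unity, the calculus in {\rm(c)} can be chosen connected.
\end{Theorem}
\begin{proof}
Clearly (c) implies (b).

(a)$\Rightarrow$(c). As 2 and 3 are multiplicatively independent, one of them, say $\lambda$, satisfies $\lambda^k\notin q^\Z$ for all $k\neq0$. Let $\tau_{k,l}$ be the automorphism $x_\pm\mapsto\lambda^{\pm k}x_\pm$, $z_\pm\mapsto\lambda^{\pm l}z_\pm$, and set
\begin{gather*}
\sigma_1=\tau_{1,1},\qquad\sigma_2=\tau_{2,2},\qquad\sigma_3=\tau_{3,4},\\
u_1=u_2=1,\qquad u_3=1+x+\lambda^{-1}y,\qquad \partial_i(a)=u_i\sigma_i(a)-au_i .
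\end{gather*}
Let $\Omega$ be obtained by adjoining to $\A$ exterior variables $\omega_1,\omega_2,\omega_3$ with $\omega_ia=\sigma_i(a)\omega_i$. Since $\sigma_1$ and $\sigma_2$ fix $u_3$, the form $\theta=\sum_iu_i\omega_i$ has square zero. The graded commutator with $\theta$ is therefore a differential extending \eqref{induced}. The Gram matrices for $\omega=\omega_1\omega_2\omega_3$ are signed permutation matrices. It remains to prove density.

It suffices to show that the sub-bimodule $N$ of $\A\oplus\Omega^1$ generated by $(1,\theta)$ is the whole sum. Indeed, $(0,\xi)=\sum a(1,\theta)b$ implies $\xi=\sum a\,db$.

First, $N$ projects onto each of the four summands, that is, $\A u_3\A=\A$. This ideal contains
\[
z_\pm^{2-i}u_3z_\pm^i=z_\pm^2(1+q^ix+q^{-i}\lambda^{-1}y),\qquad i=0,1,2,
\]
and hence $z_\pm^2$, because $1,q,q^{-1}$ are distinct. Modulo this ideal the normal elements $z_\pm$ generate a nilpotent ideal containing $x$ and $y$. So $u_3$ is both zero and invertible in the quotient, which therefore vanishes.

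Suppose that $N$ is proper. Goursat's lemma, applied one summand at a time, shows that two different summands have a common simple quotient bimodule. Its left annihilator $I$ is a maximal ideal, and the images of the two generators differ by a unit $u$ of $\A/I$. Thus $ua=\tau_{k,l}(a)u$ in $\A/I$ for all $a\in\A$, where $\tau_{k,l}$ is a ratio of two of ${\rm id},\sigma_1,\sigma_2,\sigma_3$. In particular $k,l\neq0$. Every element of $\A$ is killed by a product of operators $v\mapsto vz_\pm-q^jz_\pm v$. Applying such a product to $u$ gives
\[
\prod_j(\lambda^{\pm l}-q^j)\,z_\pm^nu=0
\]
for some $n$. Hence $z_\pm$ are nilpotent normal elements of the simple ring $\A/I$, and so they vanish. Then $\A/I$ is commutative, and $x_+$ is invertible in it since $p(0)\neq0$. This forces $\lambda^k=1$, a contradiction.

For connectedness, let $q$ not be a root of unity and let $db=0$, $b\neq0$. From $\partial_1(b)=0$ we get $b\in\B$, where $\sigma_3$ acts in weight $w$ as $\lambda^w$. Write the component of $b$ of highest weight as $g(z)x^w$, $g\in\K(z)$. The equation $u_3\sigma_3(b)=bu_3$ gives $\lambda^wg(Qz)=g(z)$, so $w=0$ and $g$ is constant. The same argument with $y$ shows that the lowest weight is 0. Thus $b\in\K$.

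(b)$\Rightarrow$(a). Suppose that $p(0)=0$, and let $\epsilon$ be the character of $\A$ with kernel $\mm=(x_\pm,z_\pm)$. The variety of characters is the union of the four coordinate axes and of finitely many hyperbolas, disjoint from the axes and from each other. Its only singular point is $\epsilon$. Hence every automorphism preserves $\mm$ and acts invertibly on $\mm/\mm^2$, which has the basis $x_\pm,z_\pm$.

Let $(\partial,\sigma)$ be a skew derivation and $\varphi=\epsilon\circ\partial$. Then $\varphi$ vanishes on $\K+\mm^2$, and
\[
\partial(ab)\equiv\varphi(a)\sigma(b)+\varphi(b)a\pmod{\mm^2},\qquad a,b\in\mm .
\]
Choose a non-zero $t\in\K z_++\K z_-$ with $\varphi(t)=0$. The relations $x_\pm t=q^{\mp1}tx_\pm$ give $\varphi(x_\pm)(\sigma(t)-q^{\mp1}t)\equiv0$. Suppose that $\varphi(x_+)\neq0$. Then $\sigma(t)\equiv q^{-1}t$ and $\varphi(x_-)=0$, so
\[
p'(0)\partial(z_+z_-)\equiv\partial(x_+x_-)\equiv\varphi(x_+)\sigma(x_-)\not\equiv0 .
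\]
Hence $\varphi(t')=1$ for some $t'\in\K z_++\K z_-$. Now $tt'=t't$ gives $\sigma(t)\equiv t$, a contradiction. So $\varphi(x_+)=0$, and likewise $\varphi(x_-)=0$.

All the functionals $\varphi$ thus lie in a two-dimensional space. But density in \eqref{induced} would make the three functionals $\epsilon\circ\partial_i$ linearly independent.
\end{proof}

\begin{Remark}
Let $\K=\mathbb C$, let $q$ and $p$ be real, and put $x_-^*=x_+$, $z_-^*=z_+$. Since $\sigma_3(u_3^*)=u_3$, the first-order calculus just constructed is a $*$-calculus with $\omega_i^*=-\omega_i$.
\end{Remark}

At roots of unity this calculus kills a power of $z$. To obtain connectedness we allow larger ranks and use the standard multiplication on the tensor square of a Frobenius extension; see \cite{Kad}.

\begin{Theorem}\label{thm.root}
If $q$ is a root of unity, then $\A(p;q)$ and $\B(p;q)$ are differentially smooth for every $p$, with modules of forms free of finite rank on both sides.
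\end{Theorem}
\begin{proof}
Let $q^n=1$, and let $(\CC,S,X,Y)$ stand for $(\A,\K[z_+,z_-],x_+,x_-)$ or $(\B,\K[z],x,y)$. The element $s=X^n+Y^n$ and the $n$-th powers of the variables of $S$ generate a central polynomial subalgebra $R$ in $m$ variables, where $m=3$ or $2$ respectively.

Filtering by the degree in $X,Y$ shows that $X^i$ ($0\leq i\leq n$) and $Y^j$ ($0<j<n$) form a basis of $\CC$ over $S[s]$ on both sides. Let $E_1\colon\CC\to S[s]$ be the coefficient of $X^n$, a bimodule map. On products of two basis elements of total degree at most $n$ it vanishes, except that $E_1(X^iX^{n-i})=1$ and $E_1(Y^jY^{n-j})=-1$. So the matrix of the form $E_1(ab)$ is triangular after reordering, and invertible. Let $E_2\colon S[s]\to R$ be the coefficient of the highest monomial in the monomial $R$-basis of $S[s]$. It too defines a perfect form. Hence $E=E_2\circ E_1$ defines a perfect $R$-bilinear form $E(ab)$ on $\CC$, and $E(1)=0$. Choose $R$-bases $b_i$, $b_i'$ of $\CC$ with $b_0=1$ and $E(b_ib_j')=\delta_{ij}$.

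Write $R=\K[s_1,\dots,s_m]$, and define an automorphism by $g(s_1)=s_1+1$ and $g(s_i)=is_i$ for $i>1$. Its only invariants are scalars. For $k\in\Z$ let $M_k$ be the $\CC$-bimodule generated by $e_k$ subject to $e_kr=g^k(r)e_k$, $r\in R$. It has the left basis $e_kb_i$ and the right basis $b_i'e_k$. The formula
\[
(ae_kb)(a'e_lb')=a\,g^k(E(ba'))\,e_{k+l}b'
\]
defines associative products $M_k\otimes_\CC M_l\to M_{k+l}$.

Take $(k_1,\dots,k_m)=(1,2,-3)$ or $(1,-1)$, and exterior variables $\xi_1,\dots,\xi_m$ commuting with $\CC$ and the $M_k$. Set $\Omega^0=\CC$ and
\[
\Omega^j=\bigoplus_{i_1<\dots<i_j}M_{k_{i_1}+\dots+k_{i_j}}\,\xi_{i_1}\cdots\xi_{i_j},\qquad 1\leq j\leq m,
\]
except that in degree $m$ we replace $M_0=\CC\otimes_R\CC$ by its quotient $\CC$. The form $\theta=\sum_ie_{k_i}\xi_i$ has square zero, so $d=[\theta,-]$ is a differential.

Iterated commutators of $\theta$ with $s_1$ give $\sum_ik_i^je_{k_i}\xi_i$ for all $j\geq1$. Thus each $e_{k_i}\xi_i$ lies in $\CC d(\CC)$. As $E$ is onto, one-forms generate $\Omega$. If $da=0$, then $e_1a=ae_1$, and the left basis of $M_1$ shows that $a\in R$ and $g(a)=a$. So the calculus is connected. Finally $(e_kb_i)(b_j'e_{-k})=\delta_{ij}e_0$, so the Gram matrices are signed permutation matrices.
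\end{proof}

\begin{Corollary}\label{cor.A}
If $p(0)\neq0$, then $\A(p;q)$ is differentially smooth for every $q$.
\end{Corollary}

\section{Differential and integral calculi on $\B(p;q)$}
From now on $q$ is not a root of unity.

\begin{Lemma}\label{lem.ideal}
A non-zero ideal $I$ of $\B_z$ contains powers of $x$ and of $y$. For $k\geq1$, if $x^k\in I$, then $p(z)x^{k-1},\,p(Q^kz)x^{k-1}\in I$, and if $y^k\in I$, then $p(Qz)y^{k-1},\,p(Q^{1-k}z)y^{k-1}\in I$.
\end{Lemma}
\begin{proof}
Conjugation by $z$ shows that $I$ is graded, so it contains a polynomial $g$ with $g(0)\neq0$. It then contains $g(Q^iz)x^k$ for $0\leq i\leq k$. For large $k$ these polynomials have no common root, so $x^k\in I$. The same holds for $y$. The remaining claims follow by computing $yx^k$, $x^ky$, $xy^k$ and $y^kx$.
\end{proof}

We call a calculus on $\B$ \emph{graded} if the weight grading extends to it and $d$ preserves weights.

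\begin{Theorem}\label{thm.B}
If $p(z)$ is coprime with $p(q^2z)p(q^4z)$, then $\B(p;q)$ is differentially smooth. The calculus can be chosen graded, with $\Omega^1$ finitely generated and projective of rank four on both sides.
\end{Theorem}
\begin{proof}
The hypothesis implies $p(0)\neq0$. Rescaling $y$, we assume $p(0)=1$. Put
\[
\eta=zx^{-1}=p(z)^{-1}y,\qquad f(z)=\frac{Qp(z)-p(Q^2z)}{Q-1}.
\]
Then $x\eta=Q\eta x=Qz$. So $x$ and $\eta$ generate a quantum plane $\PP$, and $\B_\OO=\OO\PP$.

\emph{Step 1: the calculus.} Let $V$ be the $\F$-bimodule with a central basis $e_1,\dots,e_4$. Make $\F\oplus V\oplus\F\upsilon$, with $\upsilon$ central, a graded algebra by
\[
e_1e_2=-e_2e_1=\upsilon,\qquad e_3e_4=-e_4e_3=Q\upsilon,
\]
all other $e_ie_j$ being zero. Set $\vartheta_1=xe_1$, $\vartheta_2=z^{-1}e_2$, $\vartheta_3=x^{-1}e_3$, $\vartheta_4=x^2z^{-1}e_4$. Their non-zero products are
\begin{equation}\label{products}
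(\vartheta_1\vartheta_2,\ \vartheta_2\vartheta_1,\ \vartheta_3\vartheta_4,\ \vartheta_4\vartheta_3)=(1,\,-Q,\,Q,\,-1)\,\eta^{-1}\upsilon .
\end{equation}
The form
\[
\theta=f(z)\vartheta_1+\vartheta_2+p(z)\vartheta_3+\vartheta_4=f(z)xe_1+z^{-1}e_2+z^{-1}ye_3+x^2z^{-1}e_4
\]
satisfies $\theta^2=\big((1-Q)f(z)+Qp(z)-p(Q^2z)\big)\eta^{-1}\upsilon=0$. Let $d=[\theta,-]$, and let $\Omega$ be the differential graded subalgebra generated by $\B$. It is graded if $e_1,\dots,e_4,\upsilon$ are given the weights $-1,0,1,-2,-1$. It is connected, since only scalars commute with both $z$ and $y$. The bimodule $M=\Omega^1$ lies in $\bigoplus_iz^{-1}\B e_i$, so it is finitely generated on both sides.

\emph{Step 2: $M_z=\bigoplus_i\B_ze_i$.} For homogeneous $b$, the four components of $db$ have distinct eigenvalues under conjugation by $z$. So $M_z=\bigoplus_iI_ie_i$ for ideals $I_i$ of $\B_z$. Computing $dz$ and $dx$ gives
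\[
f(z)x\in I_1,\qquad x\in I_2,\qquad y\in I_3,\qquad x^2\in I_4 .
\]
By Lemma~\ref{lem.ideal} and the hypothesis, an ideal containing $x$, $y$ or $x^2$ is all of $\B_z$. The ideal $I_1$ contains some $x^k$. If $k\geq2$, it contains $p(z)x^{k-1}$ and $f(z)x^{k-1}$, hence $x^{k-1}$, because $f$ is coprime with $p$. So $x\in I_1$ as well.

\emph{Step 3: a model over $\PP$.} We have $\vartheta_ix=\alpha_ix\vartheta_i$ and $\vartheta_i\eta=\beta_i\eta\vartheta_i$, where the points $(\alpha_i,\beta_i)$ are $(1,Q)$, $(Q,Q^{-1})$, $(1,Q^{-1})$, $(Q,Q)$. For $H\in\K[\alpha,\beta]$ put $\langle H\rangle=\sum_iH(\alpha_i,\beta_i)\vartheta_i$. For $i,j\geq0$ let
\[
L_{ij}=\{x^i\eta^j\langle H\rangle\mid \deg_\alpha H\leq i,\ \deg_\beta H\leq j,\ H(1,1)=0\},\qquad L=\bigoplus L_{ij}.
\]
The derivation $d_0=[\langle1\rangle,-]$ sends $x^i\eta^j$ to $x^i\eta^j\langle\alpha^i\beta^j-1\rangle$. Hence $L=\PP d_0(\PP)$ is a bigraded $\PP$-bimodule. By \eqref{products}, elements of $L_{ij}$ and $L_{kl}$ multiply as
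\[
x^i\eta^j\langle H\rangle\cdot x^k\eta^l\langle G\rangle=\big(h(Q)+Qh(Q^{-1})\big)\,x^i\eta^jx^k\eta^{l-1}\upsilon,
\]
where
\[
h(\beta)=W(1,\beta)-W(Q,\beta),\qquad W=H(\alpha,\beta)\,\alpha^k\beta^l\,G(Q/\alpha,1/\beta).
\]
The polynomial $W$ has bidegree at most $(i+k,j+l)$ and vanishes at $(1,1)$ and $(Q,1)$. So $h(1)=0$, and the scalar $h(Q)+Qh(Q^{-1})$ is zero if $i+k=0$ or $j+l\leq1$. If $(i+k,j+l)=(1,2)$, it equals $(1-Q)^3(1+Q^{-1})$ times the coefficient of $\alpha\beta^2$ in $W$. It follows that $LL\subseteq\PP\omega$, where $\omega=z\upsilon$. It also follows that the forms
\[
\mu_1=x\langle\alpha-1\rangle,\quad \mu_2=\eta\langle\beta-1\rangle,\quad \mu_3=x\eta\langle(\alpha-1)(\beta-1)\rangle,\quad \mu_4=\eta^2\langle(\beta-1)^2\rangle
\]
satisfy $\mu_k\mu_l=0$ for $k+l<5$ and $\mu_k\mu_l\in\K^\times\omega$ for $k+l=5$. Their Gram matrix is invertible over $\PP$, and so they are independent on both sides.

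Reducing $H$ modulo $(\alpha-1)(\alpha-Q)$ bounds $\dim L_{ij}$. For $j=0$, $j=1$ and $j\geq2$ the bounds are $0,1,2$ if $i=0$, and $1,3,4$ if $i\geq1$. In each case the bound is the number of $\mu_k$ of bidegree at most $(i,j)$. Hence the bounds are attained, and the $\mu_k$ form a basis of $L$ over $\PP$ on both sides.

\emph{Step 4: $M_\OO=\OO L$.} If $p=1+p_1z+\cdots$, then $f=1-Qp_1z+\cdots$. The term linear in $z$ of
\[
\theta-\langle1\rangle=(f-1)\vartheta_1+(p-1)\vartheta_3
\]
is therefore a multiple of $z\langle(\alpha-Q)(\beta-1)\rangle\in L_{11}$. Also $z^k\vartheta_i\in L_{kk}$ for $k\geq2$, as $\dim L_{kk}=4$. So $\theta-\langle1\rangle\in\bigoplus_{k\geq1}L_{kk}$.

Put $L^w=\bigoplus_{i-j=w}L_{ij}$, a finitely generated left $\K[z]$-module. For monomials $a,b\in\PP$ with $ab$ of weight $w$, the form $a\,db$ lies in $L^w$ and differs from $a\,d_0b$ by terms of higher degree. Since $L_{ij}=zL_{i-1,j-1}$ for $i,j\geq3$, we obtain $L^w=(\PP d(\PP)\cap L^w)+zL^w$. By Nakayama's lemma, $\OO L=\OO\PP d(\PP)$. The latter equals $M_\OO$, since both are the $\B_\OO$-bimodule generated by $d(\B_\OO)$.

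\emph{Step 5: gluing.} A torsion-free $\K[z]$-module $N$ equals $N_z\cap N_\OO$. By Steps 2--4, each of $M_z$ and $M_\OO$ has a two-sided basis with an invertible Gram matrix relative to $\omega$. Hence $\Omega^2=\B_z\omega\cap\B_\OO\omega=\B\omega$, and $\omega$ is a volume form.

A right linear map $\varphi\colon M\to\B$ extends to $V\to\F$, so it equals $\pi(v\,\cdot)$ for a unique $v\in V$. The two Gram matrices show that $v\in M_z\cap M_\OO=M$. This proves integrability. Finally, for any left $\B$-module $N$, the left $\K[z]$-module ${\rm Tor}_1^\B(M,N)$ vanishes after both localizations, so it vanishes. Thus $M$ is flat, hence projective, as a right module. The same argument applies on the left.
\end{proof}

\begin{Example}
Theorem~\ref{thm.B} applies to $p=(1-z)^n$ for every $n$. For $n\geq2$ this algebra has infinite global dimension \cite{Bav}, so it is differentially smooth but not homologically smooth.
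\end{Example}

\section{Obstructions to integrability on $\B(p;q)$}
In this section $\Omega$ denotes an integrable calculus of top degree two on $\B$, and $M=\Omega^1$. We assume neither connectedness nor any finiteness property of $M$.

\begin{Lemma}\label{lem.fg}
As a left $\B$-module, $M$ is finitely generated and torsion-free.
\end{Lemma}
\begin{proof}
The vector space $M$ is spanned by a sequence $m_1,m_2,\dots$. Let $H_i$ be the annihilator of $m_1,\dots,m_i$ in $H=\Hom_\B(M,\B)$. If no $H_i$ is zero, there are $i_1<i_2<\cdots$ and $\varphi_j\in H_{i_j}\setminus H_{i_{j+1}}$. The pointwise finite sums $\sum_jc_j\varphi_j$ then embed $\K^{\mathbb N}$ in $H\cong M$, whose dimension is countable. This is impossible. So $H$ embeds in some $\B^i$ as a left module, and the claim follows through $\ell$.
\end{proof}

\begin{Theorem}\label{thm.no}
Suppose that the greatest common divisor of $p(z)$ and $p(Qz)$ has degree one, and that $p(z)$ is coprime with $p(Q^kz)$ for all $k\geq2$. Then $\B(p;q)$ is not differentially smooth.
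\end{Theorem}
\begin{proof}
Let $\rho\neq0$ be the common root. The ideal $\nn=(x,y,z-\rho)$ has codimension one, and $z\nn=\nn z$. The identity $x(z-\rho)-Q(z-\rho)x=(Q-1)\rho x$ gives $x\in\nn^2$, and similarly $y\in\nn^2$. Then $z(z-\rho)\in\nn^2$, and since $(z-\rho)^2\in\nn^2$, we get $\nn^2=\nn$. By Lemma~\ref{lem.ideal}, every non-zero ideal of $\B_z$ contains $\nn$. So every non-zero ideal of $\B$ contains some $z^j\nn$.

Suppose that $\Omega$ exists. We first show that $Mz^l\subseteq zM$ for some $l$. The left linear map
\[
\psi\colon\ M\to M^3,\qquad m\mapsto(mx,\,my,\,m(z-\rho)),
\]
is injective. Indeed, if $m\nn=0$, then $\ell(m)$ factors through the finite-dimensional module $M/\nn M$, so $\ell(m)=0$. Choose $c$ such that $z^c$ kills the $z$-torsion submodule of the cokernel of $\psi$.

The left module $M/zM$ is finitely generated over the commutative ring $\B/z\B=\K[x,y]/(xy)$, so its endomorphism ring satisfies a polynomial identity. The algebra $\B$ satisfies none, since $xz=Qzx$ with $Q$ of infinite order. Hence the right action on $M/zM$ is not faithful, and $Mz^j\nn\subseteq zM$ for some $j$. With $l=j(c+1)$ this gives $Mz^l\nn\subseteq z^{c+1}M$. For $m\in M$ write $\psi(mz^l)=z^{c+1}v$. Then $z^cv=\psi(m')$ for some $m'$, and so $mz^l=zm'$, as claimed.

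Next, $a\mapsto da$ induces a right linear surjection of $\nn$ onto $N=M/\nn M$. Therefore $N\nn=N$. As $N$ is finite-dimensional, it is killed by some $\nn z^i$, hence by $z^i$. Thus $Mz^i\subseteq\nn M$, and
\[
\Omega^2z^{li}=MMz^{li}\subseteq Mz^iM\subseteq\nn\Omega^2=\omega\,\nu(\nn).
\]
So the idempotent ideal $\nu(\nn)$, of codimension one, contains $z$. Its image in $\K[x,y]/(xy)$ is generated by an idempotent different from 0 and 1. No such idempotent exists.
\end{proof}

The theorem applies to $p=(1-z)(1-Q^{-1}z)$, for which $\B$ is homologically smooth by \cite{Liu}.

For the last result let $\K$ be algebraically closed and $p(0)\neq0$. For $\zeta\in\K^\times$, let $m(\zeta)$ be the number of roots of $p$ in $\zeta Q^\Z$, counted with multiplicity. Call $p$ \emph{asymmetric} if the only $\gamma$ with $m(\gamma\zeta)=m(\zeta)$ for all $\zeta$ are the powers of $Q$.

\begin{Theorem}\label{thm.graded}
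Let $p$ be asymmetric. Then $\B(p;q)$ has a graded integrable calculus of top degree two if and only if $p(z)$ is coprime with $p(q^2z)p(q^4z)$.
\end{Theorem}
\begin{proof}
Sufficiency is Theorem~\ref{thm.B}. Suppose that $\Omega$ is graded and that $p(\rho)=p(Q^k\rho)=0$ with $k\in\{1,2\}$.

\emph{Step 1: general properties.} Comparing highest and lowest weights shows that $\omega$ is homogeneous, say of weight $w_0$. So $\nu$ preserves weights, and hence rescales $x,y,z$. If $\nu(z)=\gamma z$, then $p(\gamma z)=p(z)$. Thus $\gamma$ is a root of unity and a power of $Q$, so $\nu(z)=z$.

By Lemma~\ref{lem.fg}, the weight spaces $M_w$ are free left $\K[z]$-modules of a common finite rank $r\geq1$. They are also torsion-free on the right. Indeed, if $ms(z)=0$ with $s\neq0$, then $\ell(m)$ factors through $\bigoplus_wM_w/sM_w$, a sum of finite-dimensional right $\K[z]$-modules, so $m=0$.

Let $Z$ be right multiplication by $z$, with characteristic polynomial $\chi_w(z,T)$ on $M_w$. Left and right multiplication by $x$ give $\chi_{w+1}(z,T)=\chi_w(Qz,T)$ and $\chi_{w+1}(z,QT)=Q^r\chi_w(z,T)$. So $\chi_w$ is homogeneous, and
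\[
\chi_w=\prod_i(T-Q^w\gamma_iz),\qquad \gamma_i\in\K^\times .
\]
We may therefore localize, and $M_\F$ has rank $r$ on both sides. The product of one-forms has zero left radical, hence zero right radical. Pairing with left generators of $M$ embeds the right module $M$ in some $\B^i$. So $M$ is finitely generated on the right too, and $\ell$ remains bijective after localization. In particular \eqref{sat} holds with $M_\F$ and $M_z$ in place of $\F$ and $\CC$.

\emph{Step 2: the structure of $M_z$.} Let $J=\B\oplus M$, with the right action $(a,m)b=(ab,\,a\,db+mb)$. This graded bimodule is generated by $(1,0)$, and it is finitely generated on each side. The generalized eigenspaces of $Z$, for the eigenvalue $Q^w\gamma z$ in weight $w$, split $J_z$ and $M_z$ into sub-bimodules. Let $N\neq0$ be one of them. On $N_0$ we have $Z=\gamma zU$ with $U$ unipotent.

By finite generation, $N_{w+1}=xN_w=N_wx$ and $N_{-w-1}=yN_{-w}=N_{-w}y$ for large $w$. For such $w$, consider the $\K[z^{\pm1}]$-lattices
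\[
\Lambda_+=x^{-w}N_w,\qquad \Lambda_-=y^{-w}N_{-w}
\]
in $\K(z)N_0$. The first is invariant under $C\colon v\mapsto xvx^{-1}$, and the second under conjugation by $y$. Write $y=a(z)x^{-1}$, $a(z)=zp(z)$. The second invariance gives
\[
C^{-l}\Lambda_-=\prod_{i=0}^{l-1}\frac{a(Q^{-i}Z)}{a(Q^{-i}z)}\ \Lambda_- .
\]
The two lattices agree at all but finitely many points of $\K^\times$. In a given $Q$-orbit, choose $\zeta$ and $l$ so that they agree at $\zeta$ and at $Q^{-l}\zeta$, and so that the points $Q^{-i}\zeta$, $0\leq i<l$, include all roots of $p(z)p(\gamma z)$ in the orbit. Then the operator
\[
(zU-\zeta)^{m(\gamma\zeta)}(z-\zeta)^{-m(\zeta)}
\]
is an automorphism of the localization of $\Lambda_+$ at $\zeta$. Its determinant shows that $m(\gamma\zeta)=m(\zeta)$. By asymmetry, $\gamma=Q^n$ for some $n$.

Now take the orbit of $\rho$. A positive power of the unipotent operator $1+z(U-1)/(z-\zeta)$ preserves the localized lattice. In characteristic 0 a unipotent operator is a polynomial in any of its positive powers, so $(U-1)\Lambda_+\subseteq(z-\zeta)\Lambda_+$. As $C$ commutes with $U$, the same holds at every point of the orbit. Hence $U=1$.

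Thus $z$ commutes with the elements of $N_\F$ of weight $-n$, and on them conjugation by $y$ equals $C^{-1}$. The lattices $x^{-n}\Lambda_+$ and $y^n\Lambda_-$ are therefore both $C$-invariant. They differ on a finite $Q$-invariant subset of $\K^\times$, so they are equal; call this lattice $\Lambda$. We have $b\Lambda=\Lambda b$ for homogeneous $b\in\F$. The modules $N$ and $\B_z\Lambda$ agree in weights of large absolute value, so $N=\B_z\Lambda$ by \eqref{sat}.

\emph{Step 3: a bound on the rank.} Let $N$ be a summand of $J_z$. It is generated as a bimodule by one element $j\in N_0=v_n\Lambda$. So $\Lambda$ is spanned over $\K[z^{\pm1}]$ by the elements
\[
v_sjv_t\in v_sv_nv_t\Lambda,\qquad s+n+t=0 .
\]
Since $p(\rho)=p(Q^k\rho)=0$, there is a left $\B$-module with basis $u,yu,\dots,y^{k-1}u$, where $xu=y^ku=0$ and $zu=\rho u$. The polynomial $v_sv_nv_t\in\K[z]$ acts on $u$ by its value at $\rho$. This value is zero unless $-t$ and $-t-n$ both lie in $\{0,\dots,k-1\}$. Reducing modulo $z-\rho$, we see that $\Lambda$ has rank at most $k-|n|$.

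The quotient $J_z/M_z=\B_z$ accounts for rank one at $n=0$. We conclude that
\[
M_z=\bigoplus_{n\in I}\B_ze_n,\qquad I\subseteq\{-1,0,1\},\qquad |I|=r,
\]
where $e_n$ has weight $-n$, commutes with $z$, and satisfies $e_nx\in\K^\times z^lxe_n$ for some $l$. Then $e_nx^i$ and $e_ny^i$ are non-zero multiples of $z^{li}x^ie_n$ and $z^{-li}y^ie_n$. The powers of $z$ in the denominators of the coefficients of elements of $M$ are bounded, so $l=0$.

The product $e_ne_{n'}$ commutes with $z$, so it lies in $\K[z^{\pm1}]\omega$ and vanishes unless $n+n'=-w_0$. By integrability, $I$ is invariant under $n\mapsto-w_0-n$, and the remaining products are unit multiples of $\omega$. In particular,
\begin{equation}\label{w0}
|w_0|\leq3-r .
\end{equation}

\emph{Step 4: the fibre at the origin.} Let $\mm=(x,y,z)$. As in the proof of Theorem~\ref{thm.B}, $\B_\OO$ is a localization of the quantum plane $\PP$, so its global dimension is at most two. The left module $M_\OO$, being a dual, is projective. By the graded Nakayama lemma it is free on a homogeneous basis.

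The dual basis in $M_\F$ spans the double dual $M'$ of the right module $M_\OO$, and $M'$ is a graded bimodule. Since $\PP$ is Auslander-regular and Cohen--Macaulay of dimension two, a finitely generated torsion-free $\PP$-module has finite codimension in its double dual; see \cite{Lev}. So $M'/M_\OO$ is finite-dimensional. Being graded, it is killed on the left by powers of $x$ and $y$. By \eqref{sat}, $M'=M_\OO$.

Multiplication of forms thus pairs the $r$-dimensional modules $\bar M=M/\mm M$ and $M/M\mm$ perfectly. The socle of the right module $\bar M$ is then dual to its top $M/(\mm M+M\mm)$. So the weights of the socle are $w_0$ minus those of the top.

Through $d$, the module $\bar M$ is a graded quotient of $\mm\B_\OO$. Weight spaces of $\B_\OO$ are cyclic over $\OO$, so the kernel is generated by monomials in $x,\eta$. If the top of $\bar M$ is one-dimensional, then $\bar M$ has the basis $x,\dots,x^r$ or $\eta,\dots,\eta^r$, and $w_0=\pm(r+1)$. Otherwise the top has weights $\pm1$. For $r=3$ the socle would then have weights $\{2,-1\}$, $\{0\}$ or $\{1,-2\}$, which is impossible. So in this case $r=2$ and $w_0=0$. In view of \eqref{w0}, $I$ is $\{1\}$, $\{-1\}$ or $\{1,-1\}$.

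\emph{Step 5: the contradiction.} As $0\notin I$, the summand of $J_z$ with $n=0$ maps isomorphically onto $\B_z$. The preimage $(1,-\theta)$ of 1 is central, which means that $da=[\theta,a]$. Here $\theta=\sum_{n\in I}\theta_n$ with $\theta_n\in\K[z^{\pm1}]v_ne_n$, and $\theta_n\neq0$ by density. Separating eigenvalues of conjugation by $z$ in Lemma~\ref{lem.inner} gives $\theta_n^2=0$. If $r=1$, this contradicts $e_ne_n\neq0$.

If $r=2$, the lemma also shows that $\theta_1\theta_{-1}+\theta_{-1}\theta_1$ is central. The products $e_1e_{-1}$ and $e_{-1}e_1$ commute with $x$ up to the same scalar, so both lie in $\K^\times z^l\omega$ for one $l$. Write $\theta_1=xf(z)e_1$, $\theta_{-1}=g(z)ye_{-1}$ and $P=zpfg\neq0$. Then
\[
\theta_1\theta_{-1}+\theta_{-1}\theta_1=\big(cP(Qz)+c'P(z)\big)z^l\omega,\qquad c,c'\in\K^\times .
\]
This commutes with $x$ only if the bracket has at most one term. As $cQ^i+c'=0$ for at most one $i$, the Laurent polynomial $P$ has at most two terms. Ratios of its non-zero roots are therefore roots of unity. But $\rho$ and $Q^k\rho$ are roots of $P$.
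\end{proof}

\begin{Example}
The polynomial $p=(1-z)(1-q^{-4}z)$ is asymmetric, and $\B(p;q)$ is regular. It carries the graded first-order calculus of \cite{Brz}, but no graded integrable calculus of top degree two.
\end{Example}

\section{Outlook}
Two questions remain open when $q$ is not a root of unity. The first is whether a regular $\B(p;q)$, with two roots of $p$ in ratio $q^4$, can be differentially smooth. By Theorem~\ref{thm.graded} this would require an ungraded calculus or a symmetry of the roots. The second is to determine the differentially smooth algebras with $p(0)=0$. By Theorem~\ref{thm.A}, the calculus on $\A(p;q)$ could not then be induced by three skew derivations.

\end{document}
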